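\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.77]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega_d}
\newcommand{\lam}{\lambda_B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathbin\triangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\title{\bfseries Sharp stability of the Dirichlet spectrum near two equal balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

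\begin{abstract}
We find the optimal rate at which the deficit in the Hong--Krahn--Szeg\H{o} inequality controls each Dirichlet eigenvalue of an open set of finite measure in $\R^d$, $d\ge2$. Depending on the index, the optimal exponent is $1/2$, $d/(d+2)$ or $1$. This answers a question of de Villeroch\'e~\cite{dV}. We also determine, with the exact constant, the asymptotic shape of the Wolf--Keller set of pairs $(\lambda_1,\lambda_2)$ at its lowest point.
\end{abstract}

\section{Introduction}
Fix $d\ge2$. We write $B$ for the unit ball of $\R^d$, $\om$ for its volume, and $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ for the Dirichlet eigenvalues of $-\Delta$ on an open set $\Omega$ of finite measure. Put $\lam=\lambda_1(B)$. Let $\cO$ be the class of open sets of measure $2\om$, and let $\Theta\in\cO$ be a union of two disjoint unit balls, so that $\lambda_{2j-1}(\Theta)=\lambda_{2j}(\Theta)=\lambda_j(B)$. The Hong--Krahn--Szeg\H{o} inequality says that
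\begin{equation}\label{eq:HKS}
 s(\Omega):=\lambda_2(\Omega)-\lambda_2(\Theta)\ge0\qquad(\Omega\in\cO),
\end{equation}
with equality only for such unions, up to sets of capacity zero.

This paper asks how well the deficit $s(\Omega)$ controls the rest of the spectrum. General accounts of spectral inequalities and their stability can be found in~\cite{He,BDP}.

For the Faber--Krahn deficit $\lambda_1(E)-\lam$, with $|E|=\om$, the corresponding question has been settled. After work of Bertrand--Colbois~\cite{BC} and Mazzoleni--Pratelli~\cite{MP}, Bucur--Lamboley--Nahon--Prunier~\cite{BLNP} showed that this deficit controls $|\lambda_k(E)-\lambda_k(B)|$ with the sharp exponent $1/2$. The exponent improves to $1$ for simple eigenvalues and for sums over a multiple eigenvalue.

For the second eigenvalue, de Villeroch\'e~\cite[Section 1]{dV} asks for the sharp form of the inequality
\begin{equation}\label{eq:question}
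 |\lambda_k(\Omega)-\lambda_k(\Theta)|\le C_{d,k}\,\lambda_2(\Omega)^{1-\alpha}s(\Omega)^\alpha\qquad(\Omega\in\cO).
\end{equation}
He proves it in~\cite[Theorem 1.1]{dV} with $\alpha=\gamma_d/(d+1)^2$, where $\gamma_d\in(0,1)$ is a boundary H\"older exponent. In the plane this is $\alpha=1/18$. He also obtains the exponent $1/2$ for the upper bound on $\lambda_k(\Omega)$ alone~\cite[Theorem 1.2]{dV}. The difficulty is the lower bound, since a neck joining the two balls lowers eigenvalues while adding very little volume.

Zhou and Zou~\cite{ZZ} recently found the sharp bound for the distance in measure from $\Omega$ to a pair of balls, improving on Brasco--Pratelli~\cite{BP}. Inserted into the argument of~\cite{dV}, it still gives an exponent below $2/((d+1)(d+2))$. We use their method, rather than their theorem, to answer the question completely.

\begin{theorem}\label{thm:main}
For each $d\ge2$ there is $C_d$ such that, for all $\Omega\in\cO$ and $k\ge1$,
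\[
 |\lambda_k(\Omega)-\lambda_k(\Theta)|\le C_d\,k^{2+4/d}\,\lambda_2(\Omega)^{1/2}s(\Omega)^{1/2}.
\]
\end{theorem}

The second result gives the best exponent for each index.

\begin{theorem}\label{thm:exponents}
Let $d\ge2$, $k\ge1$ and $j=\lceil k/2\rceil$. The largest exponent for which~\eqref{eq:question} holds is
\[
 \alpha_k=\begin{cases}
 1/2,&\text{if $\lambda_j(B)$ is multiple},\\
 d/(d+2),&\text{if $\lambda_j(B)$ is simple and $k$ is odd},\\
 1,&\text{if $\lambda_j(B)$ is simple and $k$ is even}.
 \end{cases}
\]
If $\lambda_k(\Omega)-\lambda_k(\Theta)$ is replaced by the sum of $\lambda_i(\Omega)-\lambda_i(\Theta)$ over all $i$ with $\lambda_i(\Theta)=\lambda_k(\Theta)$, the largest exponent is $d/(d+2)$.
\end{theorem}

The case $k=1$ concerns the set $\{(\lambda_1(\Omega),\lambda_2(\Omega)):\Omega\in\cO\}$, introduced by Wolf and Keller~\cite{WK} and studied further in~\cite{BBF}. Near the lowest point $(\lam,\lam)$, its lower boundary is described by
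\[
 \sigma(\theta)=\inf\Big\{\frac{\lambda_2(\Omega)}{\lam}-1:\ \Omega\in\cO,\ \lambda_1(\Omega)\le(1-\theta)\lam\Big\}.
\]
Wolf and Keller predicted a horizontal tangent at this point. Brasco--Nitsch--Pratelli~\cite{BNP} proved it by showing that two overlapping balls give $\sigma(\theta)\le C\theta^{(d+1)/d}$; see also~\cite{MZ}. For $d\ge3$, van den Berg's estimate for truncated balls~\cite{vdB} improves this exponent to $(d+2)/d$. The best lower bound we know of is the one supplied by~\eqref{eq:question}. Put
\begin{equation}\label{eq:kappa}
 A_d=\frac{\sqrt\pi\,\Gamma(d/2)}{\Gamma((d-1)/2)},\qquad
 \kappa_d=\frac{(d-1)^2}{d(d+2)}\,(dA_d)^{2/d}.
\end{equation}

\begin{theorem}\label{thm:WK}
For each $d\ge2$,
\[
 \lim_{\theta\downarrow0}\frac{\sigma(\theta)}{\theta^{(d+2)/d}}=\kappa_d .
\]
In particular, $\sigma(\theta)=\theta^2/4+o(\theta^2)$ in the plane.
\end{theorem}

We now describe the proofs. The key idea comes from~\cite{ZZ}. A set with small deficit contains two disjoint pieces, and on each piece the torsion function is $H^1$-close to a paraboloid. Disjointness then restricts how the two paraboloids can sit near the contact point. In~\cite{ZZ} this bounds the overlap of two balls. We use it to bound the gain $G$ in torsional rigidity obtained by joining the pieces.

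Up to small errors, $G$ is the squared $H^{-1}(\Omega)$ norm of a distribution $\nu$ carried by the common boundary of the pieces. Both torsion functions vanish there, and so do their tangential derivatives. Comparing with the paraboloids, we find that every $x_j\nu$ has norm $O(\sqrt s)$ (Lemma~\ref{lem:contact}). Hence $\nu$ concentrates at the scale $s^{1/(d+2)}$, and $G\le Cs^{d/(d+2)}$ (Proposition~\ref{prop:neck}). Unlike in~\cite{ZZ}, no logarithm appears in the plane. This leads to Theorems~\ref{thm:main} and~\ref{thm:exponents}.

For Theorem~\ref{thm:WK} we blow up at that scale. The limit is a window in a hyperplane. Its effect on $\lambda_1$ is a torsional rigidity for the half-Laplacian, as for the prescribed windows of Abatangelo--Ognibene~\cite{AO}. Its cost in $\lambda_2$ is the $H^{1/2}$ energy needed to flatten the spheres along the window. Proposition~\ref{prop:window} shows that a round window has the least cost for a given effect.

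Section~\ref{sec:prelim} contains these estimates, and Section~\ref{sec:proofs} the proofs of the three theorems.

\section{Preliminary results}\label{sec:prelim}
Constants depend only on $d$ unless stated otherwise. We write $x=(x_1,x')$, $H_\pm=\{\pm x_1>0\}$, $\Pi=\{x_1=0\}\simeq\R^{d-1}$ and $t^+=\max\{t,0\}$. Balls centered at the origin are denoted by $B_r$ in $\R^d$ and by $B'_r$ in $\Pi$. We fix a smooth, radially nonincreasing $\eta$ with $\one_{B_1}\le\eta\le\one_{B_2}$, and put $\eta_r=\eta(\cdot/r)$.

Functions in $H^1_0(E)$ are extended by zero. The torsion function $w_E\in H^1_0(E)$ solves $-\Delta w_E=1$ in $E$, and $T(E)=\int w_E$. Recall that $w_E$ is bounded, that $-\Delta w_E\le1$ in $\R^d$, and that balls maximize $T$ at fixed volume (the Saint-Venant inequality).

The first lemma collects~\cite[Proposition 2.1, Lemma 2.3, Theorems 1.1 and 1.2]{BLNP}. The bound on $\lambda_k/\lambda_1$ is due to Cheng--Yang~\cite{CY}, and~\eqref{eq:bucur} is due to Bucur~\cite{Bu}.

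\begin{lemma}\label{lem:known}
Let $E'\subset E$ be nonempty open sets of finite measure. Let $E^*$ be a ball with $|E^*|=|E|$, and put $\mathfrak d=|E|\,(T(E)^{-1}-T(E^*)^{-1})$. Then
\begin{gather}
 \lambda_k(E)\le(1+4/d)k^{2/d}\lambda_1(E),\qquad \lambda_1(E)T(E)\le|E|,\label{eq:CY}\\
 0\le\lambda_k(E)^{-1}-\lambda_k(E')^{-1}\le Ck\,\lambda_k(E)^{d/2}\,(T(E)-T(E')),\label{eq:bucur}\\
 |\lambda_k(E)-\lambda_k(E^*)|\le Ck^{2+4/d}\lambda_1(E)^{1/2}\,\mathfrak d^{1/2}.\label{eq:BLNP}
\end{gather}
If $\lambda_k(B)$ is simple, then $|\lambda_k(E)-\lambda_k(E^*)|\le C_{d,k}\,\mathfrak d$.
\end{lemma}

The following decomposition is proved in~\cite[Section 3.1]{ZZ} from Lemma 2.4 and Proposition 2.5 of that paper. It rests on~\cite{BDPV} and~\cite{AKN}.

\begin{lemma}\label{lem:ZZ}
There are $s_0,M,C>0$ such that the following holds for every $\Omega\in\cO$ with $0<s=s(\Omega)\le s_0$, after a rigid motion. Put $a=s^{1/(d+2)}$. There are disjoint open sets $E_\pm\subset\Omega$ with $\lambda_1(E_\pm)\le\lam+s$, points $c_\pm=\pm\ell e_1$, and open sets $F_\pm\subset E_\pm\cap B_M(c_\pm)$ such that, with
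\[
 B_\pm=B_1(c_\pm),\quad p_\pm=\frac{1-|x-c_\pm|^2}{2d},\quad w_\pm=w_{F_\pm},\quad Z=\Omega\setminus(F_+\cup F_-),
\]
we have
\begin{gather}
 |Z|+\big||F_\pm|-\om\big|\le Cs,\qquad |F_\pm\sym B_\pm|\le C\sqrt s,\qquad \ell\ge1-Ca^{3/2},\label{eq:volumes}\\
 \int_{F_\pm}|\nabla w_\pm-\nabla p_\pm|^2+\|w_\pm-w_{B_\pm}\|_{L^2(\R^d)}^2\le Cs.\label{eq:energy}
\end{gather}
\end{lemma}

We keep this notation throughout, and decrease $s_0$ when needed. The next lemma records two consequences. Its proof uses the moment identity and the truncation of~\cite{ZZ}.

\begin{lemma}\label{lem:more}
We have
\begin{equation}\label{eq:H1}
 |T(F_\pm)-T(B)|+\int_{F_\pm\sym B_\pm}|p_\pm|+\|w_\pm-p_\pm\|_{H^1(F_\pm)}^2\le Cs .
\end{equation}
Moreover, if $\eps>0$ and $\eps a\le1/(8d)$, then
\begin{equation}\label{eq:holes}
 |\{p_\pm>2\eps a\}\setminus F_\pm|\le C_\eps a^{d+2}.
\end{equation}
\end{lemma}
\begin{proof}
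We drop the signs. Since $\int\nabla w\cdot\nabla p=T(F)$ and $|\nabla p|^2=d^{-2}-2p/d$,
\[
 \int_F|\nabla w-\nabla p|^2=\int_F|\nabla p|^2-T(F)
 =T(B)-T(F)+\frac2d\int_{F\sym B}|p|+\frac{|F|-\om}{d^2}.
\]
The Saint-Venant inequality gives $T(B)-T(F)\ge-Cs$, so~\eqref{eq:energy} bounds the first two terms of~\eqref{eq:H1}. As $p$ is bounded on $F$, we get $\int_{F\setminus B}p^2\le Cs$, which bounds the third.

On the ball $D=\{p>2\eps a\}$, let $\varphi=\min\{(p-w)^+,\eps a\}$. Its gradient vanishes a.e.\ outside $F$, so $\|\varphi\|_{H^1(D)}^2\le Cs$ by~\eqref{eq:energy}. Also $\varphi=\eps a$ a.e.\ on $D\setminus F$. The embedding $H^1(D)\subset L^{2+4/d}(D)$ gives $|D\setminus F|\le C(\sqrt s/\eps a)^{2+4/d}=C_\eps a^{d+2}$.
\end{proof}

Define
\[
 h=w_\Omega-w_+-w_-\ge0,\qquad G=T(\Omega)-T(F_+)-T(F_-)=\int h=\int|\nabla h|^2 .
\]
For $\phi\in H^1_0(\Omega)$, put
\[
 \mu_\pm(\phi)=\int_{F_\pm}(\phi-\nabla w_\pm\cdot\nabla\phi),\qquad \nu(\phi)=-\int_{F_+}\partial_1\phi .
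\]
For linear expressions in $\phi\in H^1_0(\Omega)$, we write $\approx$ when the difference is at most $C\sqrt s\,\|\nabla\phi\|_2$. We have $\|\phi\|_2\le C\|\nabla\phi\|_2$ by the Faber--Krahn inequality. Hence $\phi$ may be replaced in such a relation by its product with a bounded Lipschitz function. If $\ell\le M+1$, the sets $F_\pm$ lie in a fixed ball, and in integrals over them any smooth factor is allowed. Since $|Z|\le Cs$,
\begin{equation}\label{eq:hmu}
 \int\nabla h\cdot\nabla\phi=\mu_+(\phi)+\mu_-(\phi)+\int_Z\phi\approx\mu_+(\phi)+\mu_-(\phi).
\end{equation}

The next lemma is where the disjointness of $F_+$ and $F_-$ is exploited. Let $z_\pm=\pm(\ell-1)e_1\in\partial B_\pm$.

\begin{lemma}\label{lem:contact}
If $\ell>M+1$, then $G\le Cs$. If $\ell\le M+1$, then
\begin{equation}\label{eq:contact}
 \int\nabla h\cdot\nabla\phi\approx\frac2d\,\nu(\phi),\qquad (\ell-1)\nu(\phi)\approx0,\qquad \nu(x_j\phi)\approx0\quad(1\le j\le d).
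\end{equation}
In both cases, for smooth $\zeta$, and with a constant depending on $\|\zeta\|_{C^2(\R^d)}$,
\begin{equation}\label{eq:point}
 \mu_\pm(\zeta\phi)\approx\frac{\zeta(z_\pm)}2\int\nabla h\cdot\nabla\phi .
\end{equation}
\end{lemma}
\begin{proof}
Put $N^i_\pm(\phi)=\int_{F_\pm}\partial_i\phi$ and $N^i=N^i_+$. Since $\int_\Omega\partial_i\phi=0$,
\begin{equation}\label{eq:opposite}
 N^i_+(\phi)+N^i_-(\phi)=-\int_Z\partial_i\phi\approx0 .
\end{equation}
Replacing $\nabla w_\pm$ by $\nabla p_\pm=-(x-c_\pm)/d$ gives
\begin{equation}\label{eq:muN}
 \mu_\pm(\phi)\approx\frac1d\sum_{i=1}^dN^i_\pm\big((x-c_\pm)_i\,\phi\big).
\end{equation}

Suppose $\ell>M+1$. Apply~\eqref{eq:opposite} to $\phi$ times a cutoff which equals $1$ on $B_M(c_\pm)$ and vanishes outside $B_{M+1}(c_\pm)$. This gives $N^i_\pm\approx0$, hence $\mu_\pm\approx0$. By~\eqref{eq:hmu}, both sides of~\eqref{eq:point} are $\approx0$. Taking $\phi=h$ gives $G\le Cs$.

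Now let $\ell\le M+1$. We have $\int\partial_i(w_\pm\phi)=0$, so~\eqref{eq:H1} gives
\[
 N^i_\pm(p_\pm\phi)=\int_{F_\pm}\partial_i\big((p_\pm-w_\pm)\phi\big)\approx0 .
\]
By~\eqref{eq:opposite}, $N^i(p_+\phi)\approx0$ and $N^i(p_-\phi)\approx0$. Taking the difference and the sum, we get
\begin{equation}\label{eq:order0}
 N^i(x_1\phi)\approx0,\qquad N^i\big((1-\ell^2-|x|^2)\phi\big)\approx0 .
\end{equation}

For $j\ge2$ we also have $\int(\partial_jw_\pm\,\partial_1\phi-\partial_1w_\pm\,\partial_j\phi)=0$. Replacing $\nabla w_\pm$ by $\nabla p_\pm$ on $F_\pm$ yields
\[
 N^1_\pm(x_j\phi)\approx N^j_\pm\big((x_1\mp\ell)\phi\big).
\]
By~\eqref{eq:opposite} and~\eqref{eq:order0}, this says that $N^1(x_j\phi)\approx\mp\ell N^j(\phi)$ for both signs. Therefore $N^1(x_j\phi)\approx0$ and $N^j(\phi)\approx0$.

Since $\nu=-N^1$, we have shown that $\nu(x_j\phi)\approx0$ for all $j$. In particular $\nu(|x|^2\phi)\approx0$, and~\eqref{eq:order0} gives $(\ell-1)\nu\approx0$. Now~\eqref{eq:muN} reduces to $\mu_\pm\approx\ell\nu/d\approx\nu/d$, and~\eqref{eq:hmu} completes the proof of~\eqref{eq:contact}. Finally, write $\zeta=\zeta(0)+\sum_jx_j\zeta_j$ with $\zeta_j$ smooth. Then $\nu(\zeta\phi)\approx\zeta(0)\nu(\phi)\approx\zeta(z_\pm)\nu(\phi)$, which gives~\eqref{eq:point}.
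\end{proof}

These relations force the gain $G$ to come from a ball of radius comparable to $a$.

\begin{proposition}\label{prop:neck}
We have $G\le Ca^d=Cs^{d/(d+2)}$. Moreover, there is $K=K(d)$ such that, if $\ell\le M+1$ and $r\ge K\max\{a,|\ell-1|\}$, then
\begin{equation}\label{eq:tail}
 \int_{B_r}h^2\le Cr^2G,\qquad \Big|G-\frac2d\,\nu(\eta_rh)\Big|\le C\Big(1+\frac1r\Big)\sqrt{sG}.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:contact} we may assume $\ell\le M+1$. For $d\ge3$, the first bound in~\eqref{eq:tail} follows from the H\"older and Sobolev inequalities.

Let $d=2$. For $r\ge1/K$ that bound follows from $\|h\|_2^2\le CG$, so assume $r\le1/K$. Let $\bar h\ge0$ be the mean of $h$ on $B_{2r}$. Since $\|h-\bar h\|_{L^2(B_{2r})}\le Cr\sqrt G$, it suffices to prove $\bar h\le C\sqrt G$. Put $\xi=\eta_r-\eta_{r/2}\ge0$. The function $\xi$ is supported in $\{r/2\le|x|\le2r\}$, and $\sqrt s=a^2\le r^2/K^2$. By~\eqref{eq:contact},
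\[
 |\nu(\xi h)|=\Big|\sum_j\nu\Big(x_j\,\frac{x_j\xi h}{|x|^2}\Big)\Big|
 \le C\frac{\sqrt s}{r}(\sqrt G+\bar h)\le\frac{Cr}{K^2}(\sqrt G+\bar h).
\]
On the other hand, \eqref{eq:volumes} gives $|(F_+\sym H_+)\cap B_{2r}|\le C(\sqrt s+|\ell-1|r+r^3)\le Cr^2/K$. As $-\int_{H_+}\partial_1\xi=\int_\Pi\xi=c_0r$ with $c_0>0$,
\[
 \nu(\xi h)=-\bar h\int_{F_+}\partial_1\xi-\int_{F_+}\partial_1\big(\xi(h-\bar h)\big)\ge(c_0-C/K)\,r\bar h-Cr\sqrt G .
\]
For large $K$, these two estimates give $\bar h\le C\sqrt G$.

In every dimension, put $\phi_j=(1-\eta_r)x_j|x|^{-2}h$. Summing the first bound in~\eqref{eq:tail} over dyadic annuli, we get
\[
 \|\nabla\phi_j\|_2^2\le\frac{CG}{r^2}+C\int_{|x|>r}\frac{h^2}{|x|^4}\le\frac{CG}{r^2}.
\]
We have $(1-\eta_r)h=\sum_jx_j\phi_j$ and $G=\frac2d\nu(h)+O(\sqrt{sG})$. So the second bound follows from~\eqref{eq:contact}.

Taking $\phi=h$ in~\eqref{eq:contact} also gives
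\begin{equation}\label{eq:ell}
 (\ell-1)^2G\le Cs .
\end{equation}
This proves $G\le Ca^d$ when $|\ell-1|\ge a$. Otherwise take $r=Ka$. Since $|\nu(\eta_rh)|\le\|\nabla(\eta_rh)\|_1\le Cr^{d/2}\sqrt G$, we obtain $\sqrt G\le C(a^{d/2}+\sqrt s/a)\le Ca^{d/2}$.
\end{proof}

The remaining two results are needed for the constant $\kappa_d$. Let $\psi$ be the positive $L^2$-normalized first eigenfunction of $B$, extended to a radial solution of $-\Delta\psi=\lam\psi$ in $\R^d$. By Rellich's identity, $|\nabla\psi|=\beta$ on $\partial B$, where $\beta^2=2\lam/(d\om)$. The equation then gives
\begin{equation}\label{eq:taylor}
 \nabla\psi(\mp e_1+x)=\beta\big(\pm e_1+\nabla q(x)\big)+O(|x|^2),\qquad q(x)=\frac{d-1}2x_1^2-\frac12|x'|^2 .
\end{equation}
By the Faber--Krahn inequality and the convexity of $t\mapsto t^{-2/d}$,
\[
 \cJ(E):=\lambda_1(E)-\lam+\beta^2(|E|-\om)\ge0
\]
for every open set $E$ of positive finite measure. The following is a local form of the Rayleigh estimate~\cite[Lemma 2.6]{ZZ}, with the exact coefficient and for rough sets.

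\begin{lemma}\label{lem:shear}
Let $\delta\to0$ along a sequence. Let $F\subset E$ be open sets of finite measure depending on $\delta$, with $\lambda_1(E)$ bounded, and let $u$ be a normalized first eigenfunction of $E$. Assume that $\one_{F/\delta}\to\one_{H_+}$ in $L^1_\loc$, that
\[
 |E\setminus F|+\int_{E\setminus F}|\nabla u|^2+\int_{B_{r\delta}}u^2=O(\delta^{d+2})\quad\text{for each }r>0,
\]
and that
\[
 Y(y):=\frac{\beta^{-1}\nabla u(\delta y)-e_1}{\delta}\,\one_{F/\delta}(y)\rightharpoonup(\nabla q+X)\one_{H_+}\quad\text{weakly in }L^2_\loc(\R^d).
\]
Let $\Phi\in C_c^\infty(\R^d)$ and $\Psi(x)=x+\delta^2\Phi(x/\delta)e_1$. Then
\[
 \cJ(\Psi(E))\le\cJ(E)+\beta^2\delta^{d+2}\Big(\int_{H_+}\big(|\nabla\Phi|^2-2X\cdot\nabla\Phi\big)+o(1)\Big).
\]
\end{lemma}
\begin{proof}
Put $\phi=\delta^2\Phi(\cdot/\delta)$ and $\hat u=u\circ\Psi^{-1}$. The Jacobian of $\Psi$ is $1+\partial_1\phi=1+O(\delta)$. A change of variables gives $\int\hat u^2=1+O(\delta^{d+3})$ and
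\begin{multline*}
 \int|\nabla\hat u|^2-\lambda_1(E)+\beta^2(|\Psi(E)|-|E|)\\
 =\int_E\Big[\big(\beta^2-(\partial_1u)^2+|\nabla'u|^2\big)\partial_1\phi-2\,\partial_1u\,\nabla'u\cdot\nabla'\phi+\frac{(\partial_1u)^2|\nabla\phi|^2}{1+\partial_1\phi}\Big].
\end{multline*}
The set $E\setminus F$ contributes $O(\delta^{d+3})$. On $F$ we have $\nabla u=\beta(e_1+\delta Y)$, so on the support of $\phi$ the integrand equals
\[
 \beta^2\delta^2\big(|\nabla\Phi|^2-2Y\cdot\nabla\Phi\big)+O\big(\delta^3(1+|Y|^2)\big).
\]
Finally, $\int_{H_+}\nabla q\cdot\nabla\Phi=0$, because $q$ is harmonic and $\partial_1q=0$ on $\Pi$.
\end{proof}

Let $\cL=(-\Delta)^{1/2}$ on $\Pi$, and let $P_t$ be the Poisson kernel. Recall that
\[
 [f]^2:=\langle\cL f,f\rangle=\frac{c_d}2\iint\frac{|f(y)-f(z)|^2}{|y-z|^d}\,dy\,dz
\]
is the infimum of $\int_{H_+}|\nabla\Phi|^2$ over extensions $\Phi$ of $f$. When $f$ has bounded support, extensions with bounded support suffice. On $\Pi$ we use the coordinates $y_2,\dots,y_d$. For $R>0$, put $v_R(y)=A_d^{-1}\sqrt{(R^2-|y|^2)^+}$. By~\cite[Theorem 1]{Dy},
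\begin{equation}\label{eq:dyda}
 \cL v_R=1,\qquad \cL(y_jv_R)=\frac d{d-1}\,y_j\qquad\text{in }B'_R .
\end{equation}
Integration over a half-ball of $\R^d$ gives
\begin{equation}\label{eq:moments}
 \int v_R=\frac{\om R^d}{2A_d},\qquad \int|y|^2v_R=\frac{d-1}{d+2}\,R^2\int v_R .
\end{equation}

The last proposition is the isoperimetric inequality for the window. Step 2 of its proof is a version, for subsolutions, of the comparison of mass concentrations developed in~\cite{FV,BBFPV}.

\begin{proposition}\label{prop:window}
Let $0\le v\in L^1(\Pi)\cap H^{1/2}_\loc(\Pi)$ satisfy $\cL v\le1$ in distributions, and let $R>0$ satisfy $\int v=\int v_R$. Let $\chi\in H^1_\loc(\overline{H_+})$, and suppose that the trace of $\chi-|y'|^2$ is constant a.e.\ on $\{v>0\}$. Then
\[
 \int_{H_+}|\nabla\chi|^2\ge\frac{4(d-1)^2}{d(d+2)}\,R^2\int v .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: truncation.} Test the inequality $\cL v\le1$ with $P_t*\vartheta$, where $0\le\vartheta\in C_c^\infty(\Pi)$. This is justified by a cutoff, since $v\in L^1$. Integrating in $t$ gives
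\begin{equation}\label{eq:poisson}
 v\le P_t*v+t\quad\text{a.e., for every }t>0 .
\end{equation}
Hence $v$ is bounded and tends to zero at infinity. From now on we use only~\eqref{eq:poisson}, which is inherited by $(v-\eps)^+$. So we may assume that $v$ has bounded support, and then $v\in H^{1/2}(\Pi)$. Put
\[
 \cM(v)=\int|y|^2v,\qquad \cI(v)=\frac{c_d}2\iint\frac{v(y)v(z)}{|y-z|^{d-2}}\,dy\,dz .
\]

\emph{Step 2: we claim that $\cM(v)\ge\cM(v_R)$ and $\cI(v)\le\cI(v_R)$.} Let $v^*$ be the symmetric decreasing rearrangement of $v$, and put $\mathsf m(r)=\int_{B'_r}(v^*-v_R)$. Then $\mathsf m(0)=0$, and $\mathsf m(r)\le0$ for $r\ge R$. Suppose that $\mathsf m$ has a positive maximum at some $r\in(0,R)$.

Integrate~\eqref{eq:poisson} over a set of measure $|B'_r|$ on which $v$ is largest, and use the Riesz rearrangement inequality. Together with~\eqref{eq:dyda}, this gives, as $t\to0$,
\[
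 \int_{B'_r}v^*\le\int_{B'_r}P_t*v^*+t|B'_r|,\qquad \int_{B'_r}v_R=\int_{B'_r}P_t*v_R+t|B'_r|+o(t).
\]
The function $P_t*\one_{B'_r}$ is radially decreasing. Its value at the origin is at most $1-ct$ for small $t$, with $c=c(r)>0$. By the layer-cake formula,
\[
 \mathsf m(r)\le\int(P_t*\one_{B'_r})(v^*-v_R)+o(t)\le(1-ct)\,\mathsf m(r)+o(t),
\]
a contradiction. Thus $\mathsf m\le0$, and so $\int fv^*\le\int fv_R$ for every radially nonincreasing $f\ge0$.

Since the masses agree, we get $\cM(v)\ge\cM(v^*)\ge\cM(v_R)$. The convolutions of $|y|^{2-d}$ with $v^*$ and with $v_R$ are radially nonincreasing, so $\cI(v^*)\le\cI(v_R)$. Finally, $\cI(v)\le\cI(v^*)$ by Riesz's inequality.

\emph{Step 3: duality.} For $j\ge2$, put $J_j(f,\Phi)=\int_{H_+}(\partial_1f\,\partial_j\Phi-\partial_jf\,\partial_1\Phi)$. This vanishes if $f,\Phi\in H^1(H_+)$ have traces with zero product. Indeed, by bilinearity we may assume $f,\Phi\ge0$. Then $\min\{f,\Phi\}\in H^1_0(H_+)$, and subtracting it from both arguments does not change $J_j$. What remains is $J_j((f-\Phi)^+,(\Phi-f)^+)=0$.

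Let $\Phi_j\in H^1(H_+)$ have bounded support and trace $y_jv$. Apply the last remark to a cutoff of $\chi-|y'|^2-\text{const}$. We obtain
\[
 \sum_{j\ge2}J_j(\chi,\Phi_j)=\sum_{j\ge2}J_j(|y'|^2,\Phi_j)=2\cM(v).
\]
Plancherel's theorem in $y'$ gives $\int(\sum_j\partial_j\Phi_j)^2\le\sum_j\int|\nabla'\Phi_j|^2$. We apply the Cauchy--Schwarz inequality and minimize over the extensions, to get
\[
 4\cM(v)^2\le\int_{H_+}|\nabla\chi|^2\ \sum_{j\ge2}[y_jv]^2 .
\]
Next,
\[
 |yv(y)-zv(z)|^2=(v(y)-v(z))\big(|y|^2v(y)-|z|^2v(z)\big)+v(y)v(z)|y-z|^2 .
\]
Also $\langle\cL v,|y|^2v\rangle=\lim_{t\to0}t^{-1}\int(v-P_t*v)|y|^2v\le\cM(v)$ by~\eqref{eq:poisson}. Hence $\sum_j[y_jv]^2\le\cM(v)+\cI(v)$. For $v_R$ equality holds, and by~\eqref{eq:dyda} both sides equal $\frac d{d-1}\cM(v_R)$. Step 2 now gives
\[
 \int_{H_+}|\nabla\chi|^2\ge\frac{4\cM(v)^2}{\cM(v)+\cI(v)}\ge\frac{4\cM(v_R)^2}{\cM(v_R)+\cI(v_R)}=\frac{4(d-1)}d\,\cM(v_R),
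\]
and we conclude by~\eqref{eq:moments}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
If $s(\Omega)=0$, then $\Omega$ and $\Theta$ have the same spectrum. If $s(\Omega)$ exceeds a fixed positive threshold, then $\lambda_2(\Omega)\le Cs(\Omega)$, and~\eqref{eq:CY} gives all the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:exponents}. So we may work in the setting of Lemma~\ref{lem:ZZ}.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Put $F=F_+\cup F_-$ and $j=\lceil k/2\rceil$. By~\eqref{eq:volumes} and~\eqref{eq:H1}, the sets $F_\pm$ satisfy $\mathfrak d\le Cs$. By~\eqref{eq:CY}, $\lambda_1(F_\pm)\le C$. So~\eqref{eq:BLNP} and scaling give
\[
 |\lambda_j(F_\pm)-\lambda_j(B)|\le Cj^{2+4/d}\sqrt s .
\]
Since $\lambda_k(F)$ lies between $\lambda_j(F_+)$ and $\lambda_j(F_-)$, the same bound holds for $|\lambda_k(F)-\lambda_k(\Theta)|$. By~\eqref{eq:CY}, \eqref{eq:bucur} and Proposition~\ref{prop:neck},
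\[
 0\le\lambda_k(F)-\lambda_k(\Omega)\le Ck\,\lambda_k(\Omega)^{1+d/2}\lambda_k(F)\,G\le Ck^{2+4/d}s^{d/(d+2)}.
\]
As $d/(d+2)\ge1/2$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exponents}}
We first express the shift of a group of eigenvalues in terms of $G$. The projection argument is the one behind Colin de Verdi\`ere's lemma on small eigenvalues~\cite{CdV}. Put $\psi_\pm=\psi(\cdot-c_\pm)$.

\begin{proposition}\label{prop:trace}
Let $\Lambda$ be an eigenvalue of $B$ of multiplicity $m$, and let $I=\{i:\lambda_i(\Theta)=\Lambda\}$. For small $s$, and with constants depending on $\Lambda$,
\begin{equation}\label{eq:trace}
 \sum_{i\in I}\big(\Lambda-\lambda_i(\Omega)\big)=\frac{dm\Lambda}{\om}\,G+O(a^{d+1}).
\end{equation}
If $m=1$ and $\Lambda=\lambda_j(B)$, then $|\lambda_{2j}(\Omega)-\Lambda|\le Cs$. Finally, $E_\pm$ has a normalized first eigenfunction $u_\pm$ with
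\begin{equation}\label{eq:eigenfunction}
 \|u_\pm-\psi_\pm\|_{H^1(F_\pm)}^2+\int_{E_\pm\setminus F_\pm}\big(u_\pm^2+|\nabla u_\pm|^2\big)\le Cs .
\end{equation}
\end{proposition}
\begin{proof}
Let $f_1,\dots,f_m$ be an orthonormal basis of the eigenspace on $B$. Through their expressions in Bessel functions, they extend to solutions of $-\Delta f=\Lambda f$ in $\R^d$ with bounded derivatives of all orders. Let $n$ be the outer normal of $B$. Rellich's identity and rotation invariance give
\begin{equation}\label{eq:rellich}
 \int_{\partial B}\partial_nf_i\,\partial_nf_l=2\Lambda\delta_{il},\qquad \sum_{i=1}^m(\partial_nf_i)^2=\frac{2m\Lambda}{d\om}\quad\text{on }\partial B .
\end{equation}
Write $Q(u,\phi)=\int(\nabla u\cdot\nabla\phi-\Lambda u\phi)$ and $Q(u)=Q(u,u)$. We write $Q_F$ when the integral is taken over $F$.

\emph{Step 1: approximate eigenfunctions.} Fix a sign, which we drop from $F,w,p,\mu,z$, and let $f=f_i(\cdot-c_\pm)$. The quotient $\rho=f/p$ is smooth with bounded derivatives, and $\rho=-d\,\partial_nf$ on $\partial B_\pm$. For $\phi\in H^1_0(\Omega)$, integration by parts gives
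\[
 Q(\rho w,\phi)=-\mu(\rho\phi)+\int_F\phi\,\big[\rho-2\nabla\rho\cdot\nabla w-(\Delta\rho+\Lambda\rho)w\big].
\]
If $w$ is replaced by $p$, the bracket becomes $-(\Delta+\Lambda)f=0$. Hence, by~\eqref{eq:H1} and~\eqref{eq:point},
\begin{equation}\label{eq:residual}
 Q(\rho w,\phi)\approx-\frac{\rho(z)}2\int\nabla h\cdot\nabla\phi .
\end{equation}
Nash's inequality and $\|h\|_1=\|\nabla h\|_2^2=G$ give $\|h\|_2^2\le CG^{(d+4)/(d+2)}\le Ca^{d+1}$. So the function $U=\rho w+\frac12\rho(z)h\in H^1_0(\Omega)$ satisfies
\[
 |Q(U,\phi)|\le Ca^{(d+1)/2}\|\nabla\phi\|_2,\qquad Q(U)=Q(\rho w)-\frac{\rho(z)^2}4\,G+O(a^{d+1}).
\]
Varying $i$ and the sign, we obtain $2m$ functions $U$. Their Gram matrix in $L^2$ is $\mathrm{Id}+O(\sqrt s)$, by~\eqref{eq:energy} and $\|h\|_1+\|h\|_2^2\le C\sqrt s$.

Since $\rho w\in H^1_0(F)$, we have $Q_F(\rho w,f)=0$. Therefore
\[
 Q(\rho w)=Q_F(\rho(w-p))-Q_F(f)=O(s)-Q_F(f).
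\]
The function $S=\sum_i(|\nabla f_i|^2-\Lambda f_i^2)$ is smooth and radial, and $\int_BS=0$. On $F\cup B_\pm$, its translate differs from its value on $\partial B_\pm$ by at most $C|p|$. So~\eqref{eq:volumes} and~\eqref{eq:H1} give $\sum_iQ(\rho w)=O(s)$ for each sign. With~\eqref{eq:rellich}, we conclude that
\begin{equation}\label{eq:sumQ}
 \sum_UQ(U)=-\frac{dm\Lambda}{\om}\,G+O(a^{d+1}).
\end{equation}

\emph{Step 2: projection.} By Theorem~\ref{thm:main}, $|\lambda_i(\Omega)-\Lambda|\le C\sqrt s$ for $i\in I$, and $|\lambda_i(\Omega)-\Lambda|\ge c\lambda_i(\Omega)$ for $i\notin I$. Let $\cP$ be the spectral projection of $\Omega$ corresponding to $I$. Expansion in eigenfunctions shows that, if $|Q(U,\phi)|\le\eps\|\nabla\phi\|_2$ for all $\phi$, then
\begin{equation}\label{eq:projection}
 \|U-\cP U\|_{H^1}\le C\eps,\qquad |Q(U)-Q(\cP U)|\le C\eps^2 .
\end{equation}
Thus the $2m$ functions $\cP U$ form a basis of the range of $\cP$, with Gram matrix $\mathrm{Id}+O(\sqrt s)$. It follows that
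\[
 \sum_UQ(\cP U)=\sum_{i\in I}(\lambda_i(\Omega)-\Lambda)\big(1+O(\sqrt s)\big)=\sum_{i\in I}(\lambda_i(\Omega)-\Lambda)+O(s).
\]
Now~\eqref{eq:sumQ} and~\eqref{eq:projection} give~\eqref{eq:trace}.

\emph{Step 3: simple eigenvalues.} If $m=1$, then $f_1$ is radial and $\rho_+(z_+)=\rho_-(z_-)$. So $U_0=\rho_+w_+-\rho_-w_-$ satisfies $Q(U_0,\phi)\approx0$ by~\eqref{eq:residual}, and $Q(U_0)=O(s)$. By~\eqref{eq:projection}, the Rayleigh quotient of $\cP U_0$ is $\Lambda+O(s)$. Hence $\lambda_{2j}(\Omega)\ge\Lambda-Cs$. Conversely, $\lambda_{2j}(\Omega)\le\max_\pm\lambda_j(F_\pm)\le\Lambda+Cs$ by Lemma~\ref{lem:known}.

Finally, take $\Lambda=\lam$ and $f_1=\psi$. For $\phi\in H^1_0(E_\pm)$ we have $Q(\rho_\pm w_\pm,\phi)=\pm Q(U_0,\phi)\approx0$. Since $|E_\pm|\le\om+Cs$, inequality~\eqref{eq:HKS} gives $\lambda_2(E_\pm)\ge(1+c)\lam$. So the component of $\rho_\pm w_\pm$ orthogonal to $u_\pm$ is $O(\sqrt s)$ in $H^1$. As $\|\rho_\pm w_\pm\|_2=1+O(\sqrt s)$, we get $\|u_\pm-\rho_\pm w_\pm\|_{H^1}^2\le Cs$ for a suitable sign of $u_\pm$. Together with~\eqref{eq:H1}, this gives~\eqref{eq:eigenfunction}.
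\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
The upper bounds follow from Theorem~\ref{thm:main} and Propositions~\ref{prop:neck} and~\ref{prop:trace}. It remains to show that they are optimal. Put $\Lambda=\lambda_j(B)$.

Suppose $m\ge2$. Take two disjoint copies of a smooth volume-preserving deformation $B^t$ of $B$, with normal velocity $\xi$ of mean zero. Then $s=O(t^2)$. By Hadamard's formula~\cite[Section 2.5]{He}, the derivatives of the $m$ eigenvalues issuing from $\Lambda$ are the eigenvalues of the matrix $(-\int_{\partial B}\xi\,\partial_nf_i\,\partial_nf_l)$. Let $\xi$ approximate a unit Dirac mass minus the constant $1/(d\om)$. By~\eqref{eq:rellich}, the limiting matrix has only the eigenvalues $2\Lambda/(d\om)$ and $2\Lambda(1-m)/(d\om)$. So the matrix is invertible for some smooth $\xi$, and then $|\lambda_k-\Lambda|\ge c|t|\ge c\sqrt s$.

If $m=1$ and $k$ is even, take two balls of volumes $(1\pm t)\om$. Both $s$ and $\lambda_k-\Lambda$ are comparable to $t$.

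The first part of Subsection~\ref{sec:WK}, which does not use the present theorem, constructs sets with $s\to0$ and $\lam-\lambda_1\ge ca^d$. For these sets, \eqref{eq:trace} with the eigenvalue $\lam$ gives $G\ge ca^d$. So the sum in~\eqref{eq:trace} is at least $cs^{d/(d+2)}$ for every $\Lambda$. If $m=1$, the same holds for $\Lambda-\lambda_{2j-1}$, because $\lambda_{2j}-\Lambda=O(s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:WK}}\label{sec:WK}
\begin{proof}
Put $T_1=\int v_1$, so that $\beta^2T_1=\lam/(dA_d)$ by~\eqref{eq:moments}.

\medskip\noindent\textbf{The upper bound.}
We show that for each $\eps>0$ and all small $\delta>0$ there is $\Omega\in\cO$ with
\begin{equation}\label{eq:example}
 \lam-\lambda_1(\Omega)\ge(1-\eps)\beta^2T_1\delta^d,\qquad
 s(\Omega)\le(1+\eps)\frac{(d-1)^2}{d(d+2)}\,\beta^2T_1\delta^{d+2}.
\end{equation}
By~\eqref{eq:kappa}, this gives $\limsup_{\theta\downarrow0}\sigma(\theta)\theta^{-(d+2)/d}\le\kappa_d$.

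On $\Pi$, define
\[
 g_0=-\frac{2(d-1)}{3dA_d}\,\cL\big[((1-|y|^2)^+)^{3/2}\big].
\]
This function is continuous and belongs to $H^{1/2}$, and $\partial_jg_0=\frac{2(d-1)}d\cL(y_jv_1)$. By~\eqref{eq:dyda}, $g_0=|y|^2-\tau_0$ in $B'_1$ for a constant $\tau_0$. Outside $B'_1$, the singular integral formula for $\cL$ shows that $g_0$ is radially decreasing. Hence $g_0\le|y|^2-\tau_0$ everywhere. By Plancherel's theorem, \eqref{eq:dyda} and~\eqref{eq:moments},
\[
 [g_0]^2=\frac{4(d-1)^2}{d^2}\sum_{j\ge2}[y_jv_1]^2=\frac{4(d-1)^2}{d(d+2)}\,T_1 .
\]

Fix $\varrho<1$ with $\varrho^d>1-\eps$. Mollify $g_0$ radially and cut it off far away. We obtain $g\in C_c^\infty(\Pi)$ and $\tau\in\R$ with $g\le|y|^2-\tau$, with equality on $B'_\varrho$, and with $[g]^2<(1+\eps)[g_0]^2$. Choose $\Phi\in C_c^\infty(\R^d)$ such that $\Phi(y)=-g(y')/2$ for small $|y_1|$ and
\[
 \int_{H_+}|\nabla\Phi|^2<\frac{1+\eps}4\,[g_0]^2 .
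\]

Let $D=B_1((1-\tau\delta^2/2)e_1)$, and let $D_+=\Psi(D)$, with $\Psi$ as in Lemma~\ref{lem:shear}. For small $\delta$, the section of $D_+$ over $x'=\delta y'\in B'_1$ is an interval with left endpoint
\[
 \frac{\delta^2}2\big(|y'|^2-\tau-g(y')\big)+\Big(1-\frac{|x'|^2}2-\sqrt{1-|x'|^2}\Big).
\]
Both terms are nonnegative, so $D_+\subset H_+$. For $|y'|<\varrho$, the endpoint is $O(\delta^4)$. Let $D_-$ be the reflection of $D_+$ in $\Pi$, and put
\[
 \Omega'=D_+\cup D_-\cup\big((-\delta,\delta)\times B'_{\varrho\delta}\big).
\]
Then $|\Omega'|=2|D_+|+O(\delta^{d+3})$ and $|D_+|=\om+O(\delta^{d+1})$. By~\eqref{eq:taylor}, Lemma~\ref{lem:shear} applies to $E=F=D$ with $X=0$. In particular $\lambda_1(D_+)=\lam+O(\delta^{d+1})$. Let $\Omega\in\cO$ be the dilate of $\Omega'$. Since $\lambda_2(\Omega')\le\lambda_1(D_+)$,
\[
 s(\Omega)\le\cJ(D_+)+O(\delta^{d+3})\le\beta^2\delta^{d+2}\Big(\int_{H_+}|\nabla\Phi|^2+o(1)\Big).
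\]
This is the second inequality in~\eqref{eq:example}.

For the first, note that $[v_\varrho]^2=\int v_\varrho=\varrho^dT_1$. Approximating the even harmonic extension of $v_\varrho$, we find $W\in C_c^\infty(\R^d)$ whose support meets $\Pi$ only inside $B'_\varrho$, and such that
\[
 4\int_\Pi W-\int_{\R^d}|\nabla W|^2>2(1-\eps)T_1 .
\]
For small $\delta$, the support of $W(\cdot/\delta)$ lies in $\Omega'$. Let $\hat u_+\in H^1_0(D_+)$ be the positive normalized first eigenfunction of $D$ composed with $\Psi^{-1}$, and let $\hat u_-$ be its reflection. Within distance $O(\delta)$ of the origin, we have $\hat u_\pm=O(\delta)$ and $\nabla\hat u_\pm=\pm\beta e_1+O(\delta)$ on $D_\pm$. So $U=\hat u_++\hat u_-+\beta\delta W(\cdot/\delta)$ satisfies $\int U^2=2+o(1)$ and
\[
 \int\big(|\nabla U|^2-\lam U^2\big)=\beta^2\delta^d\Big(\int_{\R^d}|\nabla W|^2-4\int_\Pi W\Big)+O(\delta^{d+1}).
\]
The dilation changes $\lambda_1$ by $O(\delta^{d+1})$, and~\eqref{eq:example} follows.

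\medskip\noindent\textbf{The lower bound.}
Consider almost optimal sets for $\sigma(\theta)$ as $\theta\to0$. By the upper bound, they satisfy $s\to0$ and $\lam-\lambda_1(\Omega)\ge ca^d$. We omit the index of the sequence and pass to subsequences freely. By Propositions~\ref{prop:neck} and~\ref{prop:trace}, we may assume that
\begin{equation}\label{eq:gamma}
 \frac G{a^d}\to\gamma\in(0,\infty),\qquad \frac{\lam-\lambda_1(\Omega)}{a^d}\to\frac{d\lam}{\om}\,\gamma .
\end{equation}
Then $\ell\le M+1$ by Lemma~\ref{lem:contact}. By~\eqref{eq:ell} and~\eqref{eq:volumes}, we may also assume $(\ell-1)/a\to b\in[0,\infty)$.

Write $x=ay$ and $\tilde F_\pm=F_\pm/a$. By~\eqref{eq:H1}, the part of $F_\pm\sym B_\pm$ where $|p_\pm|>\eps a$ has measure $O(a^{d+1}/\eps)$. Hence $\one_{\tilde F_\pm}\to\one_{\{\pm y_1>b\}}$ in $L^1_\loc$. Also $|Z/a|\le Ca^2$.

\emph{Step 1: the limit of $h$.} By~\eqref{eq:tail}, the functions $V_a(y)=\frac da\,h(ay)$ converge weakly in $H^1_\loc$ and a.e.\ to some $V\ge0$. This limit satisfies $\nabla V\in L^2$ and $\int_{B_r}V^2\le Cr^2$ for large $r$. The second bound in~\eqref{eq:tail}, at radius $ra$, gives
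\[
 \gamma=-\frac2{d^2}\int_{\{y_1>b\}}\partial_1(\eta_rV)+O(1/r)=\frac2{d^2}\int_{\{y_1=b\}}\eta_rV+O(1/r).
\]
If $b>0$, then $V=0$ in $\{|y_1|<b\}$, which forces $\gamma=0$. So $b=0$, and the trace $v$ of $V$ on $\Pi$ satisfies
\begin{equation}\label{eq:mass}
 \gamma=\frac2{d^2}\int_\Pi v .
\end{equation}

By~\eqref{eq:energy}, $d\,\nabla w_\pm(ay)\to\pm e_1\one_{H_\pm}$ in $L^2_\loc$. Test the inequality $-\Delta w_\Omega\le1$ with $\vartheta(x/a)$, where $\vartheta\ge0$ is Lipschitz with compact support. In the limit,
\[
 \int\nabla V\cdot\nabla\vartheta\le-\int_{H_+}\partial_1\vartheta+\int_{H_-}\partial_1\vartheta=2\int_\Pi\vartheta .
\]
Let $0\le\vartheta_0\in C_c^\infty(\Pi)$. Its even harmonic extension $\bar\vartheta$ is $O(|y|^{1-d})$, with gradient $O(|y|^{-d})$. Take $\vartheta=\eta_r\bar\vartheta$. By Green's formula, the left side equals $2\int_\Pi\eta_rv\,\cL\vartheta_0+O(r^{-d/2})$. Letting $r\to\infty$, we obtain $\cL v\le1$.

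\emph{Step 2: the limits of $u_\pm$.} Put
\[
 \tilde u_\pm(y)=\frac{u_\pm(ay)}{\beta a^2}\mp\frac{y_1}a,\qquad Y_\pm=\one_{\tilde F_\pm}\nabla\tilde u_\pm .
\]
By~\eqref{eq:eigenfunction}, \eqref{eq:taylor} and $b=0$, we have $Y_\pm\rightharpoonup(\nabla q+X_\pm)\one_{H_\pm}$ weakly in $L^2_\loc(\R^d)$, with $X_\pm\in L^2(H_\pm)$.

Let $\mathcal K\subset H_\pm$ be compact. By~\eqref{eq:holes}, $|\mathcal K\setminus\tilde F_\pm|=O(a^2)$. With~\eqref{eq:eigenfunction}, this shows that $\nabla\tilde u_\pm$ is bounded in $L^2(\mathcal K)$ and has the same weak limit there as $Y_\pm$. So there are constants $t_\pm$, depending on the index, such that
\[
 \tilde u_\pm-t_\pm\to q+\chi_\pm\quad\text{a.e.\ in }H_\pm,\qquad \nabla\chi_\pm=X_\pm .
\]

Lemma~\ref{lem:shear} applies to $F_+\subset E_+$ with $\delta=a$, and after a reflection to $F_-\subset E_-$. Since $\cJ\ge0$, it gives
\[
 \beta^2\int_{H_\pm}\big(2\nabla\chi_\pm\cdot\nabla\Phi-|\nabla\Phi|^2\big)\le\liminf\frac{\cJ(E_\pm)}s\qquad(\Phi\in C_c^\infty(\R^d)).
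\]
We can approximate $\nabla\chi_\pm$ in $L^2(H_\pm)$ by such gradients $\nabla\Phi$. Moreover $\cJ(E_+)+\cJ(E_-)\le2s$, because $\lambda_1(E_\pm)\le\lam+s$ and $|E_+|+|E_-|\le2\om$. Therefore $\chi(y)=\chi_+(y)+\chi_-(-y_1,y')$ satisfies
\begin{equation}\label{eq:cost}
 \int_{H_+}|\nabla\chi|^2\le2\sum_\pm\int_{H_\pm}|\nabla\chi_\pm|^2\le\frac4{\beta^2}.
\end{equation}

\emph{Step 3: the contact condition.} The function
\[
 g_a(y)=\frac{(u_+-u_-)(ay)}{\beta a^2}-\frac{y_1}a\in H^1_\loc(\R^d)
\]
equals $\pm\tilde u_\pm$ a.e.\ on $\tilde F_\pm$. Its gradient is bounded in $L^2(Z/a)$, by~\eqref{eq:eigenfunction} and $|Z/a|\le Ca^2$. Hence $\one_{\Omega/a}\nabla g_a$ is bounded in $L^2_\loc$. Since $V_a$ vanishes a.e.\ outside $\Omega/a$, the functions
\[
 \min\{V_a,1\}\arctan(g_a-t_+)
\]
are bounded in $H^1_\loc(\R^d)$. We may assume $t_++t_-\to t_\infty\in[-\infty,\infty]$. Their limit is then $\min\{V,1\}\arctan(q+\chi_+)$ in $H_+$, and $\min\{V,1\}\arctan(-q-\chi_--t_\infty)$ in $H_-$. Its two traces on $\Pi$ must agree. As $v\not\equiv0$, it follows that $t_\infty$ is finite and
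\[
 \chi=-2q-t_\infty=|y'|^2-t_\infty\quad\text{a.e.\ on }\{v>0\}.
\]

\emph{Step 4: conclusion.} Let $R$ satisfy $\int v=\int v_R$, so that $\beta^2\int v=\lam R^d/(dA_d)$. Proposition~\ref{prop:window} and~\eqref{eq:cost} give
\[
 \frac{(d-1)^2}{d(d+2)}\,\frac{R^{d+2}}{dA_d}\le\frac1{\lam}.
\]
By~\eqref{eq:gamma} and~\eqref{eq:mass}, $a^{-d}(1-\lambda_1(\Omega)/\lam)\to R^d/(dA_d)$. Since $s=a^{d+2}$, we conclude that
\[
 \kappa_d\Big(1-\frac{\lambda_1(\Omega)}{\lam}\Big)^{(d+2)/d}\le(1+o(1))\,\frac s{\lam}.
\]
Hence $\liminf_{\theta\downarrow0}\sigma(\theta)\theta^{-(d+2)/d}\ge\kappa_d$. Finally, $A_2=1$ gives $\kappa_2=1/4$.
\end{proof}

\end{document}
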